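\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hg}{\mathsf H}
\newcommand{\Ug}{\mathsf U}
\newcommand{\Vg}{\mathsf V}
\newcommand{\Wg}{\mathsf W}
\newcommand{\Ng}{\mathsf N}
\newcommand{\Sg}{\mathsf S}
\newcommand{\ee}{\varepsilon}
\newenvironment{result}[1]{\par\medskip\noindent{\sc #1.}\ \itshape}{\par\medskip}

\title{The Exact Range of Stability for Well Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The well diagram of a mapping records how large a perturbation must be to remove homology from its zero set. For mappings to $\R^n$ with the supremum norm, we determine exactly in which dimensions this diagram is stable. For each $n$, homological degree, and coefficient field, we find a threshold on the dimension of the domain. Below it, stability holds for all continuous mappings. At it, the diagram can be discontinuous. In particular, the Stability Theorem of Edelsbrunner, Morozov and Patel fails for mappings from a $3$-dimensional polyhedron, or from a closed $4$-manifold, to the plane. We also introduce canonical subgroups of the well groups for which the theorem holds without any hypothesis, and we identify their diagrams in a range of dimensions.
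\end{abstract}

{\small\noindent{\bf Keywords.} Well groups, zero sets, perturbations, stability, \v Cech homology, obstruction theory, Whitehead products.}

\section{Introduction}\label{sec1}

This paper decides when the well diagram of a vector-valued mapping is stable. We do so by asking whether two cohomology classes that can each be removed from the zero set have a sum that can be removed.

\paragraph{Motivation.}
Edelsbrunner, Morozov and Patel \cite{EMP11} define the well group of a mapping at radius $r$ as the homology carried by the preimage of a given subspace under every $r$-perturbation. The radii at which its rank drops form the well diagram. Their Stability Theorem bounds the bottleneck distance between two such diagrams by the distance between the mappings. The proof rests on the Shrinking Wellness Lemma, which implies that ranks never rise, and on its two-mapping version, the Bridge Lemma.

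Bannwart \cite{Ban26} recently pointed out that the obvious proof of the first lemma exchanges an image with an intersection. He gives a counterexample in which the only allowed perturbations are translations. He also proves the lemma in the \emph{standard setting}, that of zero sets of mappings to $\R^n$ with all continuous perturbations allowed, provided the degree is $0$ and the well function is tame. Two special cases of the standard setting have explicit descriptions: tame real-valued functions \cite{BEMP13} and vector fields on $\R^n$ \cite{CPS12}. For $n\geq2$ and positive degree, Franek and Kr\v c\'al \cite{FK16} bound the well groups from below by a cap product, an idea they attribute to Patel, and show that the bound is attained in some cases. These works leave undecided whether the Stability Theorem is true in the standard setting.

\paragraph{Results.}
Let $p$ be the homological degree and $\ell$ the characteristic of the coefficient field. Set $m(n,p,\ell)=\infty$ if $p=0$ or $n=1$, and otherwise set
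\[
m(n,p,\ell)=\left\{\begin{array}{lll}
n+2p-1 & \text{if $p$ is odd or $\ell=2$} & \text{(Case I)},\\
n+2p & \text{if $p$ is even and $\ell>2$} & \text{(Case II)},\\
2n+2p-2 & \text{if $p$ is even, $\ell=0$, and $n$ is odd} & \text{(Case III)},\\
\infty & \text{if $p$ is even, $\ell=0$, and $n$ is even} & \text{(Case IV)}.
\end{array}\right.
\]
Our contributions are the following, of which the first three concern the standard setting.
\begin{enumerate}
\item On compact metrizable spaces of dimension less than $m(n,p,\ell)$, the Shrinking Wellness Lemma and the Stability Theorem hold in degree $p$. Neither tameness nor admissibility is needed.
\item Every finite threshold is sharp. On a polyhedron of dimension $m(n,p,\ell)$, there are arbitrarily close mappings whose well diagrams are both defined and at distance $1$.
\item For $n\geq 2$ and all degrees together, stability holds up to dimension $n$ and fails in dimension $n+1$. On closed orientable manifolds, it holds up to dimension $n+1$ and fails in dimension $n+2$.
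\item In the full generality of \cite{EMP11}, the well groups have largest subgroups that obey the Bridge Lemma, and their diagrams are stable. In the standard setting, we identify these diagrams up to dimension $2n+2p-3$. Over $\Q$, they are the diagrams of the cap product bound.
\end{enumerate}

\paragraph{Outline.}
Section \ref{sec2} fixes definitions. Section \ref{sec3} turns the removal of a class into a lifting problem. Section \ref{sec4} proves stability below the threshold, and Section \ref{sec5} disproves it at the threshold. Section \ref{sec6} repairs the general theorem. Section \ref{sec7} lists open questions.

\section{Background}\label{sec2}

We recall well groups and restate their stability in terms of cohomology. For general background in algebraic topology, see \cite{Hat02}.

\paragraph{Compact spaces.}
Unless stated otherwise, domains are compact and metrizable, and dimension means covering dimension. We use \v Cech homology and cohomology with coefficients in a field $\F$. This follows \cite{FK16}, where it is explained that singular homology is unsuitable for the zero sets of arbitrary continuous perturbations. We need three standard facts about a compact metrizable pair $(Y,A)$; see \cite{ES52,Hub61,MS82}.
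\begin{itemize}
\item \emph{Continuity.} The cohomology of a nested intersection of compact sets is the direct limit of their cohomologies. Furthermore, $\Hg^p(Y)=[Y,K(\F,p)]$, and $\Hg_p(Y)$ is naturally the dual of $\Hg^p(Y)$.
\item \emph{Homotopy extension.} The pair has the homotopy extension property for maps to CW complexes.
\item \emph{Nerves.} A map from $(Y,A)$ to a CW pair factors, up to homotopy of pairs, through a finite simplicial pair of dimension at most $\dim Y$.
\end{itemize}

\paragraph{Well groups.}
For a continuous $f:\X\to\R^n$, write $|f|$ for its pointwise Euclidean norm, $\|f\|$ for the maximum of $|f|$, and $\bar f=f/|f|$ where this is defined. Set
\[
Z(f)=f^{-1}(0),\qquad X_r(f)=\{|f|\leq r\},\qquad A_r(f)=\{|f|=r\}.
\]
An \emph{$r$-perturbation} of $f$ is a continuous $h$ with $\|h-f\|\leq r$, and it is \emph{strict} if the inequality is. Fixing the degree $p$, the \emph{well group} at radius $r\geq 0$ is
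\[
\Ug_f(r)=\bigcap_{\|h-f\|\leq r}\operatorname{im}\big(\Hg_p(Z(h))\to\Hg_p(X_r(f))\big).
\]
As in \cite{EMP11}, $f$ is \emph{admissible} if $Z(f)$ has homology of finite rank.

\paragraph{Bridges and diagrams.}
Write $(g,r)\prec(f,s)$ if $r+\|f-g\|<s$. In this case there is an inclusion $i:X_r(g)\to X_s(f)$. A family of subspaces $\Vg_f(r)\subseteq\Hg_p(X_r(f))$, indexed by all $f$ and all $r\geq0$, is \emph{bridged} if
\[
\Vg_f(s)\subseteq i_*\Vg_g(r)\qquad\text{whenever }(g,r)\prec(f,s).
\]
For the well groups, this is the Bridge Lemma of \cite{EMP11} with a strict inequality. The case $f=g$ is the Shrinking Wellness Lemma, and if it holds we say that the groups of $f$ \emph{shrink}. Their \emph{diagram} then consists of the points
\[
\varrho_k(f)=\sup\big(\{0\}\cup\{r\mid\operatorname{rank}\Vg_f(r)\geq k\}\big),\qquad k=1,2,\ldots,
\]
and infinitely many copies of $0$. For the well groups of an admissible mapping, this is the well diagram of \cite{EMP11}.

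\begin{result}{Rank Lemma}
For a bridged family, $\varrho_k(f)\leq\varrho_k(g)+\|f-g\|$ for all $f$, $g$, and $k$. Hence the bottleneck distance between the diagrams of $f$ and $g$ is at most $\|f-g\|$.
\end{result}
\begin{proof}
If $\Vg_f(s)$ has rank at least $k$, then so does $\Vg_g(r)$ for every $0\leq r<s-\|f-g\|$. This gives the inequality. By symmetry, matching $\varrho_k(f)$ with $\varrho_k(g)$ gives the bound.
\end{proof}

\paragraph{Duality.}
Let $\Ng_f(r)\subseteq\Hg^p(X_r(f))$ be the span of the classes that vanish on the zero set of some $r$-perturbation. The image of a dual map is the annihilator of the kernel, so $\Ug_f(r)=\Ng_f(r)^\perp$. Similarly, $i_*(\Ng^\perp)=((i^*)^{-1}\Ng)^\perp$ for every subspace $\Ng$. The well groups are therefore bridged if and only if
\begin{equation}\label{eq:dual}
(g,r)\prec(f,s)\ \text{ and }\ i^*c\in\Ng_g(r)\quad\text{imply}\quad c\in\Ng_f(s).
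\end{equation}
The same criterion applies to any other family of annihilators. Extending the field tensors all groups and maps in \eqref{eq:dual} with the larger field. From now on, we may thus assume that $\F$ is a prime field, $\Q$ or $\Z/\ell$.

\section{Removing Classes}\label{sec3}

The difficulty in \eqref{eq:dual} is that $\Ng_g(r)$ is only spanned by classes that vanish on zero sets. This section describes these generators in terms of homotopy theory.

\paragraph{Extensions.}
Given a compact pair $(Y,A)$ and a map $\theta:A\to S^{n-1}$, we call $c\in\Hg^p(Y)$ \emph{removable} if it vanishes on the zero set of some extension $h:Y\to\R^n$ of $\theta$. For $Y=X_r(f)$ with $r>0$, we always take $A=A_r(f)$ and $\theta=\bar f$. The following lemma is due to Franek and Kr\v c\'al \cite{FK16,FK17}. We include a proof because we need formula \eqref{eq:scale} later.

\begin{result}{Perturbation Lemma}
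For $r>0$, the zero sets of the strict $r$-perturbations of $f$ are the zero sets of the extensions of $\bar f$ from $A_r(f)$ to $X_r(f)$.
\end{result}
\begin{proof}
A strict perturbation $h$ satisfies $\langle h,f\rangle>0$ near $A_r(f)$, so we can interpolate linearly between $h$ and $\bar f$ there without creating zeros. Conversely, given an extension $h$ and $0<\mu<r$, define
\begin{equation}\label{eq:scale}
h_\mu=\mu h\ \text{ on }X_r(f),\qquad h_\mu=(|f|-r+\mu)\bar f\ \text{ elsewhere}.
\end{equation}
Then $Z(h_\mu)=Z(h)$, and $|h_\mu-f|=r-\mu$ outside $X_r(f)$. Where $\langle h,f\rangle>r/2$, we have $|\mu h-f|^2\leq r^2-\mu r+\mu^2\|h\|^2$. The rest of $X_r(f)$ is compact and misses $A_r(f)$, so the maximum of $|f|$ on it is less than $r$. Hence $\|h_\mu-f\|<r$ for all small $\mu$.
\end{proof}

\paragraph{Joins.}
Let $p\geq1$. Choose a topological abelian group $G$ that is a countable CW complex of type $K(\F,p-1)$. Its classifying space $K$ has type $K(\F,p)$, with fundamental class $\iota$. A class $c\in\Hg^p(Y)$ determines a principal $G$-bundle $Q_c$ over $Y$. With $D^n$ the unit ball, define
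\[
P=(S^{n-1}\times K)\cup(D^n\times *)\ \subseteq\ D^n\times K.
\]
Let $\Phi=S^{n-1}*G$ be the join, obtained from $D^n\times G$ by collapsing $y\times G$ for each $y\in S^{n-1}$, and let $E_c$ be the bundle with fiber $\Phi$ associated with $Q_c$. The map $\theta$ is a section of $E_c$ over $A$. Our use of fiberwise joins is modeled on Schwarz's work on the genus of a fibration \cite{Sch66}.

\begin{result}{Lifting Lemma}
For $p\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $c$ is removable;
\item[(ii)] there is a map $\Theta:Y\to P$ with $\Theta^*\iota=c$ whose first coordinate equals $\theta$ on $A$;
\item[(iii)] $\theta$ extends to a section of $E_c$.
\end{enumerate}
\end{result}
\begin{proof}
Assume $c$ vanishes on $Z(h)$. By continuity, it vanishes on $\{|h|\leq\ee\}$ for some $0<\ee<1$. It is thus represented by a map $\gamma:Y\to K$ that sends this set to $*$, and $\Theta=(h/\max\{|h|,\ee\},\gamma)$ satisfies (ii). Given $\Theta=(h,\gamma)$ as in (ii), $\gamma$ is constant on the closure of $\{|h|<1\}$. This gives a section of $Q_c$ there, which combines with $h$ to give (iii). Finally, the first coordinate of a section as in (iii) extends $\theta$, and $Q_c$ has a section over its zero set. This gives (i).
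\end{proof}

\paragraph{Smash products.}
We also need a weaker condition than removability. Keep $p\geq1$ and fix a base point $y_0\in S^{n-1}$. For $r>0$, let $\Sg_f(r)$ be the set of classes $[\gamma]\in\Hg^p(X_r(f))$ for which
\[
\bar f\wedge\gamma:A_r(f)\to S^{n-1}\wedge K
\]
extends over $X_r(f)$. Set $\Sg_f(0)=0$.

\begin{result}{Smash Lemma}
A class that vanishes on the zero set of an $r$-perturbation of $f$ belongs to $\Sg_f(r)$. Furthermore, \eqref{eq:dual} holds with $\Sg$ in place of $\Ng$.
\end{result}
\begin{proof}
The first claim is trivial for $r=0$. For $r>0$, let $h$ be the perturbation and choose $\gamma$ equal to $*$ near $Z(h)$. Then $\bar h\wedge\gamma$ extends continuously to all of $X_r(f)$. For $t>0$, the mapping $(1-t)h+tf$ has no zero on $A_r(f)$, so $\bar h\wedge\gamma$ and $\bar f\wedge\gamma$ are homotopic there. Homotopy extension gives the claim.

The second claim follows from the first if $r=0$. Otherwise, let $c=[\gamma]$, take the given extension on $X_r(g)$, and continue it by $\bar g\wedge\gamma$ on the rest of $X_s(f)$. On $A_s(f)$, the straight-line homotopy shows that $\bar g\simeq\bar f$, and we again use homotopy extension.
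\end{proof}

\section{Establishing Stability}\label{sec4}

We show that, below the threshold, removable classes can be added. From here on, we write
\[
q=n+p-1.
\]

\paragraph{Comparing fibers.}
Let $\Phi_2=S^{n-1}*(G\times G)$. The two projections of $G\times G$ induce a map $\mathrm{pr}:\Phi_2\to\Phi\times\Phi$, and the group operation induces $\mathrm{add}:\Phi_2\to\Phi$.

\begin{result}{Fiber Lemma}
Let $n,p\geq2$ and $d=n+2p-2$. Then $\mathrm{pr}$ is bijective on $\pi_j$ for $j<d$ and surjective on $\pi_d$. If $p$ is even and $\ell\neq2$, then $\mathrm{add}_*$ vanishes on the kernel of $\mathrm{pr}_*$ in $\pi_d(\Phi_2)$.
\end{result}
\begin{proof}
We have natural equivalences $\Phi\simeq\Sigma^nG$ and $\Phi_2\simeq\Sigma^n(G\times G)$. The splitting of a suspended product identifies the natural map
\[
\Sigma^n(G\times G)\to\Sigma^nG\times\Sigma^nG\times\Sigma^n(G\wedge G)
\]
with the inclusion of the wedge of the three factors into their product. The factors are $(q-1)$-connected, so this map is bijective on $\pi_j$ for $j\leq2q-2$. We have $d\leq2q-2$ because $n\geq2$. The third factor is $(d-1)$-connected, which proves the first claim. It also identifies the kernel with
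\[
\pi_d(\Sigma^n(G\wedge G))=\F\otimes_\Z\F=\F.
\]
Exchanging the two copies of $G$ acts on this group by $(-1)^{p-1}$ and does not change $\mathrm{add}$. If $p$ is even, then $\mathrm{add}_*(2\xi)=0$ for every $\xi$ in the kernel. If also $\ell\neq2$, then every element of the kernel has the form $2\xi$.
\end{proof}

\paragraph{Adding classes.}
Zero is removable, and so is every multiple of a removable class. Only sums need an argument.

\begin{result}{Addition Lemma}
Suppose $p=0$, or $n\geq2$ and either $\dim Y<m(n,p,\ell)$ or $m(n,p,\ell)=\infty$. If $a,b\in\Hg^p(Y)$ are removable, then so is $a+b$.
\end{result}
\begin{proof}
For $p=0$, we glue as in \cite{Ban26}. The classes are locally constant functions. Use the extension that removes $a$ on the open and closed set $\{a\neq0\}$, and the one that removes $b$ on its complement. Both classes vanish on the resulting zero set.

Let $p\geq1$. We first reduce to simplicial pairs. By part (ii) of the Lifting Lemma, $a$ and $b$ give a map from $(Y,A)$ to $(P\times P,\Delta)$, where $\Delta\cong S^{n-1}\times K\times K$ consists of the pairs with a common first coordinate in $S^{n-1}$. Factor it through a nerve by a map $\nu:(Y,A)\to(Y',A')$. We get $\theta'$ and removable classes $a',b'$ on $Y'$ with $\theta'\nu\simeq\theta$, $\nu^*a'=a$, and $\nu^*b'=b$. Condition (ii) is preserved by pullback and, by homotopy extension, by homotopies of $\theta$. So we may assume that $(Y,A)$ is a finite simplicial pair.

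If $p=1$, then $\dim Y\leq n$ and $\Phi$ is $(n-1)$-connected, so every class satisfies (iii). Let $p\geq2$, and let $E_{a,b}$ be the bundle with fiber $\Phi_2$ associated with $Q_a\times_YQ_b$. We have bundle maps
\[
E_a\times_YE_b\ \xleftarrow{\ \mathrm{pr}\ }\ E_{a,b}\ \xrightarrow{\ \mathrm{add}\ }\ E_{a+b}
\]
that respect the sections defined by $\theta$ over $A$. On the left, this section extends over $Y$. By the Fiber Lemma, after a vertical homotopy relative to $A$, the extension lifts to $E_{a,b}$ over the union of $A$ and the $d$-skeleton. Applying $\mathrm{add}$ gives a section of $E_{a+b}$ there. This settles Case I, in which $\dim Y\leq d$.

In the other cases, $p$ is even and $\ell\neq2$. On the boundary of a $(d+1)$-simplex, the lift represents an element of $\pi_d(\Phi_2)$ in the kernel of $\mathrm{pr}_*$. Its image under $\mathrm{add}_*$ vanishes, so the section of $E_{a+b}$ extends over the $(d+1)$-skeleton. This settles Case II.

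In Cases III and IV, $G$ is a rational sphere of odd dimension $p-1$, so $\Phi$ is a rational $q$-sphere. By Serre's theorem \cite{Ser51}, $\pi_j(\Phi)=0$ for $j>q$, unless $q$ is even and $j=2q-1$. Since $d+1>q$, the only remaining obstructions lie on simplices of dimension $2q$ with $q$ even. In Case III there are no such simplices, and in Case IV, $q$ is odd.
\end{proof}

\paragraph{Main result.}
We can now prove the positive half of the classification.

\begin{result}{Stability Theorem below the Threshold}
Let $\X$ be compact and metrizable, and suppose $\dim\X<m(n,p,\ell)$ or $m(n,p,\ell)=\infty$. Then the well groups in degree $p$ are bridged. In particular, for all continuous $f,g:\X\to\R^n$, they shrink, and the bottleneck distance between the two well diagrams is at most $\|f-g\|$.
\end{result}
\begin{proof}
By the Rank Lemma, it suffices to verify \eqref{eq:dual}. First let $p=0$ or $n\geq2$. Write $i^*c=c_1+\cdots+c_k$, where each $c_j$ vanishes on the zero set of an $r$-perturbation of $g$. By continuity, there is $r'>r$ with $(g,r')\prec(f,s)$ such that the $c_j$ extend to classes on $X_{r'}(g)$ whose sum is the restriction of $c$. An $r$-perturbation is a strict $r'$-perturbation, so the extended classes are removable. By the Addition Lemma, so is their sum. Hence $c$ vanishes on the zero set of an $r'$-perturbation of $g$, which is an $s$-perturbation of $f$.

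Now let $n=1$, $p\geq1$, and $y_0=-1$, so that $S^0\wedge K=K$. For $r>0$, a class $c$ lies in $\Sg_f(r)$ if and only if some $a\in\Hg^p(X_r(f))$ equals $c$ on $f^{-1}(r)$ and $0$ on $f^{-1}(-r)$. This condition is linear, so $\Ng_f(r)\subseteq\Sg_f(r)$ by the Smash Lemma. Conversely, $a$ vanishes on $Z(f+r)$ and $c-a$ vanishes on $Z(f-r)$. Thus $\Ng_f(r)=\Sg_f(r)$, which is the dual form of the description in \cite{BEMP13}. The Smash Lemma now gives \eqref{eq:dual}.
\end{proof}

\section{Breaking Stability}\label{sec5}

We treat Cases I, II, and III together. We first build a mapping with a class that is not removable. Adding small bumps then drills holes in its sublevel sets, after which the class is a sum of removable ones.

\paragraph{Ingredients.}
Let $L=S^p$ in Cases I and III. In Case II, let $L$ be the Moore space obtained by attaching a $(p+1)$-cell to $S^p$ with degree $\ell$. Let $x$ generate $\Hg^p(L)$ and let $u$ generate $\Hg^{n-1}(S^{n-1})$. In Case II, the Bockstein $\beta x$ is non-zero. In analogy with $P$, define
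\[
P_L=(S^{n-1}\times L)\cup(D^n\times *).
\]
Collapsing the ball shows that $\tilde\Hg^*(P_L)$ embeds in $\Hg^*(S^{n-1}\times L)$ as $\tilde\Hg^*(L)\oplus u\tilde\Hg^*(L)$, and likewise for $P$. We name classes by their images. Thus $\Hg^p(P_L)$ is generated by $x$, and there are classes $ux\in\Hg^q(P_L)$ and $\tau=u\iota\in\Hg^q(P)$.

Let $e:S^q\to P_{S^p}\subseteq P_L$ be the attaching map of the top cell of $D^n\times S^p$. Since $q>p$, the class $ux$ does not extend over this cell, so $z=e^*(ux)$ generates $\Hg^q(S^q)$. Set $\Lambda=\{y_0\}$ in Cases I and II, and $\Lambda=S^{n-1}$ in Case III. The subset $\Lambda\times*$ contracts in $P_L$, so homotopy extension gives a map
\[
\psi:\Lambda\times(L\vee S^q)\to P_L
\]
that is the inclusion on $\Lambda\times L$ and is homotopic to $(y,\xi)\mapsto e(\xi)$ on $\Lambda\times S^q$. It satisfies
\begin{equation}\label{eq:psi}
\psi^*x=x,\qquad\psi^*(ux)=ux+z,
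\end{equation}
where on the right $u=0$ if $\Lambda$ is a point.

Since $L$ is a suspension, $L\times S^q$ is obtained from $L\vee S^q$ by attaching a cone $CJ$ along the Whitehead product map $w:J\to L\vee S^q$. Here $J$ is the join of $S^{q-1}$ with the desuspension of $L$. It has dimension $\dim L+q-1$, and $\Hg_p(J)=\Hg_{p+1}(L\wedge S^q)=0$ because $q\geq2$.

\paragraph{The first mapping.}
Form $\X$ by attaching two cylinders to $P_L$,
\[
C_1=S^{n-1}\times L\times[0,1],\qquad C_2=\Lambda\times J\times[-1,1].
\]
The first is attached by the inclusion at $t=0$, and the second by $(y,\xi,-1)\mapsto\psi(y,w(\xi))$. In all three cases,
\[
\dim\X=\dim\Lambda+\dim L+q=m(n,p,\ell).
\]
With $t_+=\max\{t,0\}$, define $f=0$ on $P_L$ and $f(y,\xi,t)=t_+y$ on both cylinders. Every $X_r(f)$ deformation retracts to $P_L$, and $A_1(f)$ consists of the two ends at $t=1$.

In the smallest instance, $n=2$ and $p=1$, the space $P_L$ is a torus with a meridian disk. The cylinders are a thickened torus and a thickened $2$-sphere.

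\begin{result}{Rigidity Lemma}
The group $\Ug_f(r)$ has rank $1$ for $0\leq r<1$ and rank $0$ for $r>1$.
\end{result}
\begin{proof}
For $r>1$, a small non-zero constant is an $r$-perturbation. For $r<1$, every $r$-perturbation is a strict $1$-perturbation, so it suffices to show that $x$ is not removable on $X_1(f)=\X$.

Suppose it is, and take $\Theta:\X\to P$ from the Lifting Lemma. The class $\Theta^*\tau$ equals $ux$ on the end of $C_1$, and therefore also on $P_L$. On the end of $C_2$, we have $\Theta(y,\xi,1)=(y,\gamma(y,\xi))$, where $\gamma$ represents the pullback of $x$ by $w$. This pullback is zero because $x$ extends over $L\times S^q$. Hence $\gamma$ is null-homotopic, and $\Theta$ extends over a copy of $\Lambda\times CJ$ glued to this end. Together with $\psi$, this defines a map
\[
\Xi:\Lambda\times L\times S^q\to P
\]
that restricts to $\Theta\psi$ on $\Lambda\times(L\vee S^q)$. Restriction to this subspace is injective in degrees less than $p+q$, so \eqref{eq:psi} gives $\Xi^*\iota=x$ and $\Xi^*\tau=ux+z$.

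The relations in the middle column below hold in $\Hg^*(S^{n-1}\times K)$, and hence in $\Hg^*(P)$. The last column shows their pullbacks by $\Xi$.
\[
\begin{array}{l|l|l}
\text{Case I, }\ell\neq2 & \tau\iota=0 & zx=0\\
\text{Case I, }\ell=2 & \tau\iota=\mathrm{Sq}^p\tau & zx=\mathrm{Sq}^pz=0\\
\text{Case II} & \tau\cdot\beta\iota=\pm\beta\tau\cdot\iota & z\cdot\beta x=\pm\beta z\cdot x=0\\
\text{Case III} & \tau^2=0 & 2uxz=0
\end{array}
\]
The first row uses that $p$ is odd, and the last that $u$, $x$, $z$ have even degrees. Each row contradicts the K\"unneth formula.
\end{proof}

\paragraph{Bumps.}
Let $CL$ be the unreduced cone, with base point $*\in L$. We define a null-homotopy
\[
F:J\times[0,1]\to CL\vee S^q
\]
of $w$. In the first half, compose $w$ with a based contraction of $L$ inside $CL$, keeping $S^q$ fixed. We arrive at the projection of $w$ to $S^q$, which extends over $CJ$. In the second half, contract this map to the base point inside $S^q$.

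Let $\chi(\xi,t)\in[0,1]$ be the cone coordinate of $F(\xi,t)$, which is $0$ on $L\vee S^q$ and $1$ only at the apex. It vanishes for $t=0,1$. Where $\chi<1$, projecting the punctured cone to its base turns $F$ into a map $F'$ with values in $L\vee S^q$. By construction,
\begin{equation}\label{eq:bump}
\chi(\xi,t)>0\ \text{ implies }\ w(\xi)\in L,\qquad 0<\chi(\xi,t)<1\ \text{ implies }\ F'(\xi,t)\in L.
\end{equation}
Let $\delta$ be the reciprocal of a positive even integer. Writing $\{\cdot\}$ for the fractional part, define
\[
g(y,\xi,t)=\big(t_++3\delta\,\chi(\xi,\{t/\delta\})\big)\,y
\]
on the part of $C_2$ with $t\geq-\delta$, and $g=f$ elsewhere. Then $g$ is continuous and $\|f-g\|\leq3\delta$.

\begin{result}{Drilling Lemma}
We have $\Ug_g(r)=0$ for every $r>0$.
\end{result}
\begin{proof}
First let $r\leq1$, and choose the integer $j\geq0$ with $j\delta<r\leq(j+1)\delta$. On $C_2\cap X_r(g)$, define
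\[
\omega(\xi,t)=\begin{cases}
w(\xi)&\text{if }t\leq(j-1)\delta,\\
F'(\xi,\,t/\delta-j+1)&\text{if }(j-1)\delta\leq t\leq j\delta,\\
*&\text{if }t\geq j\delta.
\end{cases}
\]
In the middle range, $\chi=1$ would give $|g|\geq(j+2)\delta>r$, so $\omega$ is defined and continuous. Let $\Theta:X_r(g)\to P_L$ be the retraction that forgets $t$ on $C_1$ and equals $\psi(y,\omega(\xi,t))$ on $C_2$.

At a point of $C_2$ with $|g|=r$, either $t>j\delta$ or the bump is positive. In both cases $\omega\in L$, by definition or by \eqref{eq:bump}. The first coordinate of $\Theta$ therefore equals $y=\bar g$ on all of $A_r(g)$. Where the first coordinate vanishes, the second is $*$. Hence $\Theta^*x$ is removable and annihilates $\Ug_g(r)$.

Adding $r(t+1)y/2$ to $g$ on $C_2$ gives an $r$-perturbation with zero set $P_L$. Every class in $\Ug_g(r)$ thus comes from a class in $\Hg_p(P_L)$ on which $\Theta^*x|_{P_L}=x$ vanishes. Such a class is zero.

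Now let $r>1$, so that $A_r(g)$ lies in the part of $C_2$ with $t\geq-1/2$. Extend $\bar g$ by $y$ on this part, by $y_0$ on $P_L\cup C_1$, and by linear interpolation for $-1\leq t\leq-1/2$. The zero set is empty in Cases I and II, and a copy of $J$ in Case III. It has no homology in degree $p$.
\end{proof}

\paragraph{Sharpness.}
All spaces and maps above can be chosen semialgebraic, by triangulation and relative simplicial approximation. Then $\X$ is a polyhedron, and $f$ and $g$ are admissible with tame well functions.

\begin{result}{Instability Theorem at the Threshold}
Suppose $m(n,p,\ell)$ is finite. There are a compact polyhedron $\X$ of this dimension and an admissible $f:\X\to\R^n$ with the following property in degree $p$. For every $\ee>0$, there is an admissible $g$ with $\|f-g\|\leq\ee$ such that the well groups of both mappings shrink and their diagrams have bottleneck distance $1$. There is also an admissible mapping on $\X$ whose well groups increase in rank.
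\end{result}
\begin{proof}
Take $3\delta\leq\ee$. The inclusions between the sets $X_r(f)$ are homotopy equivalences, so the Rigidity Lemma implies that the groups of $f$ shrink and that $1$ is the only non-zero point of the diagram. By the Drilling Lemma, the groups of $g$ shrink and the diagram has no non-zero point.

For the last claim, take $\delta<1/6$ and keep only the bumps with $t\leq1/2$. The proof of the Drilling Lemma gives rank $0$ for $0<r\leq1/2$. For $1/2+3\delta<r\leq1$, the sublevel sets and their boundary data are those of $f$, so the proof of the Rigidity Lemma gives rank $1$ for $1/2+3\delta<r<1$.
\end{proof}

Two conventions of \cite{EMP11} deserve comment. First, the diagram there combines all degrees, and Case I refutes this version too. For a unit vector $y_1\neq y_0$ and small $\mu>0$, both $f-\mu y_1$ and $g-\mu y_1$ have a $p$-sphere as zero set. At positive radii, the only further contribution is thus in degree $0$, where the groups shrink and have rank at most $1$. For $f$ and $r<1$, this rank equals $1$, since $X_r(f)$ is connected and no $r$-perturbation has an empty zero set. The combined diagram of $f$ has two points at $1$, while that of $g$ has at most one non-zero point. The minimum of $m(n,p,\ell)$ over $p$ is $n+1$, attained in Case I. For $n\geq2$, the combined diagram is therefore stable up to dimension $n$ and no further.

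Second, the counterexample does not depend on \v Cech homology. All perturbations used for the upper bounds are semialgebraic. If we allow only semialgebraic perturbations, as \cite{EMP11} permits, both lemmas remain valid, and \v Cech and singular homology agree on all sets involved.

\paragraph{Manifolds.}
Requiring the domain to be an orientable manifold gains exactly one dimension.

\begin{result}{Threshold Theorem for Manifolds}
Let $n\geq2$. On compact orientable smooth manifolds of dimension at most $n+1$, the well groups are bridged in every degree. On some closed orientable manifold of dimension $n+2$, there is a mapping that is a limit of mappings whose well diagrams in degree $1$ are at distance $1$ from its own, although the well groups of all these mappings shrink in that degree.
\end{result}
\begin{proof}
For the first claim, only $p=1$ and dimension $n+1$ are left. As in Section \ref{sec4}, it suffices to show that the removable classes on each $X_r(f)$ form a subspace. Take an extension $h$ that is smooth and transverse near its zero set $Z$, which is then an oriented compact $1$-manifold. For each component $O$ of $\{|f|<r\}$ that misses the boundary of the manifold, the integral homology class of $Z\cap O$ in $O$ does not depend on $h$. A removable class $c$ vanishes on these classes, by continuity and transverse approximation. We show that this linear condition is also sufficient.

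Here $G=\F$ is discrete, and $\pi_n(\Phi)=\tilde\Hg_0(G;\Z)$. Rescale $h$ to have norm $1$ outside a tubular neighborhood of $Z$. Cut a ball out of the tube around each circle $Z_k$ of $Z$, and choose a section of the covering $Q_c$ on what remains of the neighborhood. This gives a section of $E_c$ outside the balls. Its obstruction on the $k$-th ball is $[v_k+a_k]-[v_k]$, where $a_k=\langle c,Z_k\rangle$, and where $v_k\in\F$ can be prescribed by the choice of section. Orientability makes the signs consistent. In a component $O$ as above, gather the balls into one ball. Since the $a_k$ sum to zero, we can choose the $v_k$ so that the obstructions telescope to zero. In the other components, push the balls out across the boundary. Hence $c$ is removable.

For the second claim, we begin with $n=2$ and pull back the example with $p=1$, in which $L=S^1$ and $J=S^2$. Let $\hat P$ be $P_L$ with a $3$-cell attached along $\psi w$, so that $Z(f)$ is $\hat P$ minus an open ball in this cell. Attaching a $3$-cell along $e$ instead turns $P_L$ into a solid torus. It follows that $\psi$ is bijective on $\pi_1$ and on the homology of universal covers, so $\psi$ is a homotopy equivalence and $\hat P\simeq L\times S^2$. The map $\sigma:P_L\to L\times S^2$ that sends $(y,l)$ to $(l,y\wedge l)$ and the disk to the base point kills the Whitehead product $\psi w$. Its extension to $\hat P$ is bijective on $\pi_1$ and $\pi_2$, and is thus a homotopy equivalence.

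Let $T=S^1\times L$, and let $\pi:V\to T$ be the pullback of the Hopf bundle by the smash map $T\to S^2$. Its Euler number is $\pm1$, and the bundle map $V\to S^3$ has degree $\pm1$. Remove a ball from $V\times[0,1]$. By Hopf's extension theorem, the remainder has a map to $S^3$ that is the bundle map on $V\times1$, constant on $V\times0$, and a diffeomorphism on the new boundary sphere. Glue the mapping cylinder of the Hopf map to this sphere. The result is $\M_1=(V\times[0,1])\,\#\,(\pm\mathbb{CP}^2)$, and it comes with maps to $S^2$ and to $V$, hence to $L\times S^2$. Using the equivalence $\sigma$, we get a map $\M_1\to\hat P$ that equals $\pi$ on $V\times1$ and takes $V\times0$ into $y_0\times L$.

Make this map transverse to the center of the $3$-cell, and remove the preimage of a small open ball, which is a tubular neighborhood of finitely many circles. The rest maps to $Z(f)$. Attach a collar to each boundary component and map it to $C_1$ or to $C_2$, preserving the coordinate $t\in[0,1]$. We obtain a compact orientable $4$-manifold $\M$ and a map $\rho:\M\to\X$. Removing circles does not change the fundamental group, so $\Hg_1(\M)=\Hg_1(V)=\Hg_1(T)$. Let $\alpha$ be the class of $L$.

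Both $f\rho-\mu y_1$ and $g\rho-\mu y_1$ vanish exactly on a copy $Z$ of the torus $\pi^{-1}(y_1\times L)$ in the collar of $V\times1$. The image of $\Hg_1(Z)$ in the homology of this collar is spanned by $\alpha$. For $0<r\leq1$, the class $\rho^*\Theta^*x$ from the Drilling Lemma is removable and non-zero on $\alpha$, so $\Ug_{g\rho}(r)=0$. For $r>1$, both mappings have $r$-perturbations without zeros.

We claim $\alpha\in\Ug_{f\rho}(r)$ for $r<1$. Otherwise, some $c\in\Hg^1(T)$ with $c(\alpha)\neq0$ vanishes on the zero set $Z'$ of a strict $1$-perturbation, which we may take smooth and transverse. Then $Z'$ is a closed oriented surface integrally homologous to $Z$. If $\F=\Q$, scale $c$ to be integral and reduce it modulo a prime that does not divide $c(\alpha)$. In all cases, $c$ defines a finite covering $\tilde T\to T$ such that $\alpha$ is not in the image of $\Hg_1(\tilde T;\Z)$, and $Z'\to V$ lifts to the pullback $\tilde V$. Both circle bundles have non-zero Euler number, so the Gysin sequence gives compatible isomorphisms
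\[
\Hg_1(\tilde T;\Z)\cong\Hg_2(\tilde V;\Z),\qquad\Hg_1(T;\Z)\cong\Hg_2(V;\Z).
\]
The second takes $\alpha$ to $\pm[Z]=\pm[Z']$. Thus $\alpha$ is in the image, a contradiction.

For $n>2$, take the product of both mappings with the identity of $D^{n-2}$. The sublevel sets keep their homotopy types, the old zero sets still occur, and the preceding paragraph applies unchanged. Finally, double the manifold along its boundary, where both mappings have norm at least $1$. For $r<1$, this doubles the well groups, and for $r>1$ they remain zero. For $r=1$, the two copies of $\alpha$ are homologous in the doubled collar. The well group of the first mapping then lies in their span, and that of the second is zero as before. Hence all groups shrink, the first diagram has two points at $1$, and the second has no non-zero point.
\end{proof}

\section{Restoring Stability}\label{sec6}

From the threshold on, the definition has to change. We keep as much of the well groups as the Bridge Lemma allows, and we then determine what is kept.

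\paragraph{Hereditary well groups.}
In this paragraph, we work in the generality of \cite{EMP11}: the domain, the range, its subspace, and the metric space of perturbations are arbitrary, and $X_r(f)$ is the sublevel set of the well function. The definition of a bridged family and the Rank Lemma carry over word for word. Define the \emph{hereditary well group} $\Wg_f(r)$ as the sum of the $\Vg_f(r)$ over all bridged families $\Vg$ contained in the well groups. This is in the spirit of the maximal sub-episheaves of MacPherson and Patel \cite{MP21}.

\begin{result}{Stability Theorem for Hereditary Diagrams}
The hereditary well groups form the largest bridged family contained in the well groups. For any two mappings, admissible or not, the bottleneck distance between their hereditary diagrams is at most the distance between the mappings.
\end{result}
\begin{proof}
Images commute with sums, so a sum of bridged families is bridged. Now apply the Rank Lemma.
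\end{proof}

In particular, $\Wg=\Ug$ whenever the well groups are bridged, as they are below the threshold.

\paragraph{A formula.}
The definition of $\Wg$ is formal and does not show that anything survives beyond the threshold. Returning to the standard setting, we compute the diagram in a range that includes all counterexamples of Case I. Let $\phi\in\Hg^n(X_r(f),A_r(f))$ be the coboundary of $\bar f^*u$.

\begin{result}{Identification Theorem}
Let $n\geq2$, $p\geq1$, $\dim\X\leq2n+2p-3$, and let $\F$ be a prime field. Then each $\Sg_f(r)$ is a subspace, and
\[
\Sg_f(s)^\perp\ \subseteq\ \Wg_f(s)\ \subseteq\ i_*\big(\Sg_f(r)^\perp\big)\qquad\text{for all }0<r<s.
\]
Hence $\Wg$ and $\Sg^\perp$ have the same diagrams. For $\F=\Q$, we have
$\Sg_f(r)^\perp=\phi\frown\Hg_{n+p}(X_r(f),A_r(f))$.
\end{result}
\begin{proof}
The space $S^{n-1}\wedge K$ is $(q-1)$-connected. By the Freudenthal theorem, its map to $\Omega^\infty\Sigma^\infty(S^{n-1}\wedge K)$ is $(2q-1)$-connected. Since $\dim\X\leq2q-1$, passing to nerves shows that a map from $A_r(f)$ extends over $X_r(f)$ if and only if it extends stably. The stable classes that extend form a group. Stably, the addition $K\times K\to K$ is the sum of the two projections and a map that factors through some $\zeta:K\wedge K\to K$. Therefore
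\[
\bar f\wedge(a+b)=\bar f\wedge a+\bar f\wedge b+(\mathrm{id}\wedge\zeta)\circ(\bar f\wedge a\wedge b).
\]
If $\bar f\wedge a$ extends, then so does the last term, because $b$ is defined on all of $X_r(f)$. Scalars act by self-maps of $K$, so $\Sg_f(r)$ is a subspace. By the Smash Lemma, $\Sg^\perp$ is a bridged family contained in $\Ug$. This proves the first inclusion.

For the second, let $c=[\gamma]\in\Hg^p(X_s(f))$ restrict to a class in $\Sg_f(r)$. We must show that $c$ annihilates $\Wg_f(s)$. Let $P^+$ be $P$ with a cone attached along $y_0\times K$. Collapsing the cone and the ball is a homotopy equivalence $P^+\to S^{n-1}\wedge K$, so $(\bar f,\gamma):A_r(f)\to P$ extends to a map $\Psi:X_r(f)\to P^+$. Let $\lambda$ be the cone coordinate of $\Psi$, equal to $0$ over $P$. Let $\kappa$ be its first coordinate, taken to be $y_0$ over the cone. Set
\[
Y=\{\lambda\leq1/2\},\qquad B=\{\lambda=1/2\}.
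\]
Multiply $\kappa$ by a positive continuous function that is $1$ on $A_r(f)\cup B$, less than $1$ on the rest of $Y$, and greater than $1$ outside $Y$. The product $h$ extends $\bar f$. For small $\mu$, the mapping $g=h_\mu$ of \eqref{eq:scale} satisfies
\[
(g,\mu)\prec(f,s),\qquad X_\mu(g)=Y,\qquad A_\mu(g)=A_r(f)\cup B,
\]
and $\bar g=\kappa$ on $A_\mu(g)$.

Projecting the lower half of the cone to its base turns $\Psi$ into a map $\Theta:Y\to P$ with first coordinate $\kappa$. By the Lifting Lemma, $c'=\Theta^*\iota$ is removable. The difference $c|_Y-c'$ vanishes on $A_r(f)$, hence on a closed neighborhood of it that misses $B$. There is an extension of $\bar g$ that equals $y_0$ outside this neighborhood, so the difference is removable too. Thus $c|_Y\in\Ng_g(\mu)$, and $c$ annihilates $i_*\Ug_g(\mu)$, which contains $\Wg_f(s)$. This proves the second inclusion. Comparing ranks in the two inclusions shows that the diagrams agree.

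Finally, let $\F=\Q$. The suspension spectrum of $S^{n-1}\wedge K$ is rational and splits into Eilenberg--MacLane spectra, with coordinates the non-zero classes $u\iota^j$ for $j\geq1$. So $\bar f\wedge c$ extends if and only if all classes $\bar f^*u\smile c^j$ do. They all extend if the first one does, which happens exactly when $\phi\smile c=0$. The annihilator of this kernel is the image of the dual map, the cap product with $\phi$.
\end{proof}

\section{Discussion}\label{sec7}

For zero sets of mappings to $\R^n$, the Stability Theorem holds on all compact metrizable domains of a given finite dimension if and only if that dimension is less than $m(n,p,\ell)$. The valid range includes mappings from compact surfaces to the plane, which is the case needed for apparent contours in \cite{EMP11}. Outside this range, hereditary well groups give a stable substitute. We close with questions that our proofs do not answer.
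\begin{itemize}
\item What are the hereditary diagrams in dimensions above $2n+2p-3$? Our proof that $\Sg_f(r)$ is a subspace needs the stable range.
\item For orientable manifolds, we found the threshold for all degrees together. What is it for each degree $p\geq2$ separately?
\item Our bumps are small but steep. Is the well diagram of a generic smooth mapping continuous under changes that are small in the $C^1$ sense?
\end{itemize}

\end{document}
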